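\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Embedding Theorem}
\newtheorem*{thmB}{Recognition Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Qc}{\mathbf{Qcoh}}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Fib}{\mathbf{Fib}}
\DeclareMathOperator{\SPEC}{\mathbf{Spec}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rey}{Rey}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
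\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wP}{\widehat{P}}

\begin{document}

\title{Recognizing tensor categories of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that a small $\QQ$-linear tensor category is a full tensor subcategory of $\Qc(S)$ for some quasi-compact separated scheme $S$ if and only if each of its morphisms $1 \to X \otimes Y$ has finite rank. Among the abelian $2$-rings which are locally presheaf categories of countable type, the same condition characterizes the categories of quasi-coherent sheaves on stacks. These are versions of Deligne's intrinsic description of Tannakian categories in which no duals are assumed to exist. We also show that the adjunction between stacks and $2$-rings is not idempotent.
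\end{abstract}

\tableofcontents


\section{Introduction}

The quasi-coherent sheaves on a scheme or a stack over $\QQ$ form a cocomplete symmetric monoidal category, a \emph{$2$-ring} for short. In it, a section $t$ of a tensor product $X \otimes Y$ is locally a finite sum $\sum x_i \otimes y_i$. This statement refers to elements, but one of its consequences does not: the exterior powers
\[\Lambda^n t : 1 \to \Lambda^n X \otimes \Lambda^n Y\]
vanish locally for large $n$. Let us say that a $\QQ$-linear symmetric monoidal category has \emph{finite rank} if for every morphism $t : 1 \to X \otimes Y$ some $\Lambda^n t$ is zero. Does every such category consist of quasi-coherent sheaves? And when is it the category of \emph{all} quasi-coherent sheaves on a stack?

These questions belong to the program of Brandenburg and Chirvasitu \cite{BC}, who proved that $S \mapsto \Qc(S)$ embeds quasi-compact quasi-separated schemes fully faithfully into the opposite of the $2$-category of $2$-rings. They set up an adjunction between stacks and $2$-rings and posed two problems \cite[3.5]{BC}. The first is to extend their theorem to stacks. Following Lurie \cite{Lur}, this has been done in great generality by Hall and Rydh \cite{HR} and by Stefanich \cite{Ste}. The second is to describe intrinsically the \emph{stacky} $2$-rings, those which agree with the quasi-coherent sheaves on their own spectrum.

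The model for such a description is Deligne's theorem \cite[7.1]{Del}: a rigid abelian tensor category whose unit has as endomorphism ring a field of characteristic zero is Tannakian if and only if each object is killed by an exterior power. Sch\"appi \cite{Sch1}, \cite[1.2.2]{Sch2} extended it from gerbes to stacks with the resolution property, and O'Sullivan has treated rigid categories which are not abelian (see \cite[Section 1]{OS}). These results all assume that the category is generated by objects with duals. The assumption is essential to the method, which makes such an object free by passing to modules over a suitable algebra.

We replace this method by one which needs no duals. The first result (Theorem \ref{embedding}) applies to all small tensor categories.

\begin{thmA}
For a small $\QQ$-linear symmetric monoidal category $P$ the following are equivalent:
\begin{enumerate}
\item $P$ has finite rank.
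\item There is a faithful tensor functor $P \to \Mod(A)$ for a commutative ring $A$.
\item There is a fully faithful tensor functor $P \to \Qc(S)$ for a quasi-compact separated scheme $S$.
\end{enumerate}
\end{thmA}

The functors we construct take flat values. This suggests calling a tensor functor from $P$ to flat modules a \emph{fiber functor}, and these form a stack $\Fib(P)$. Write $\wP$ for the $2$-ring of presheaves on $P$. We call an abelian $2$-ring \emph{locally projectively generated} if the modules over some faithfully flat algebra in it form a $2$-ring $\wP$, where $P$ is obtained from a countable category by extension of scalars. The second result (Theorems \ref{duality} and \ref{recognition}) is:

\begin{thmB}
A locally projectively generated $\QQ$-linear $2$-ring $C$ is equivalent to $\Qc(\cX)$ for some stack $\cX$ if and only if it has finite rank. For $C = \wP$, with $P$ as above, one can take $\cX = \Fib(P)$.
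\end{thmB}

The class in question contains the quasi-coherent sheaves on every quasi-compact algebraic stack with affine diagonal. It also contains the modules over every countably presented PROP, where there are typically no interesting dualizable objects. For a rigid category, finite rank is exactly Deligne's condition.

The theorem answers the second problem of \cite{BC} for this class, with one modification: $\cX$ is not required to be the full spectrum of $C$. The modification is needed. We exhibit a very small $2$-ring which has the form $\Qc(\cX)$ and yet is not stacky, so that the adjunction of \cite{BC} is not idempotent (Proposition \ref{notstacky}). We do not characterize the $2$-rings $\Qc(\cX)$ among \emph{all} $2$-rings; finite rank alone does not suffice there (Example \ref{fredholm}). We also do not know whether the countability assumption can be removed.

Here is an outline of the paper.

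Section 2 introduces lax tensor functors on $P$, which we treat as commutative algebras, and collects the invariant theory that we need.

Section 3 proves the Embedding Theorem. We decompose tensors generically, one at a time, and use the Reynolds operator of $\GL_n$ to see that nothing is lost. This use of a generic solution and a Reynolds operator comes from Procesi's embedding theorem for Cayley--Hamilton algebras \cite{Pro1}. The main additional point is that finite rank can be restored after each step, so that the process can be iterated.

Section 4 proves the Recognition Theorem, first for $\wP$ and then by descent. We use families of fiber functors over profinite sets, in the spirit of the work of Makkai \cite{Mak} and Lurie \cite{Ult} on conceptual completeness.

Section 5 contains an application to PROPs and the counterexamples.


\section{Preliminaries}


\subsection{Tensor categories and stacks}

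Rings are commutative $\QQ$-algebras and schemes are $\QQ$-schemes. A \emph{tensor category} is a $\QQ$-linear symmetric monoidal category. Tensor functors are linear, symmetric and strong. A \emph{$2$-ring} is a cocomplete tensor category whose tensor product preserves colimits in each variable.

The letter $P$ always denotes a small tensor category. We assume that it has finite direct sums; adjoining them affects none of our statements. The linear presheaves on $P$ form a $2$-ring $\wP$ under Day convolution. A tensor functor $F : P \to \Mod(A)$ has an essentially unique cocontinuous tensor extension to $\wP$, namely the coend $M \mapsto M \otimes_P F$ (\cite[5.1]{IK}). Intrinsically, the $2$-rings $\wP$ are the abelian ones with a generating set of compact projective objects which contains $1$ and is closed under $\otimes$.

\begin{defi}
We call $P$ \emph{countable} if it has countably many objects and morphisms. It is \emph{of countable type} if $P = P_0 \otimes_{R_0} R$, where $R_0$ is a countable ring, $P_0$ is a countable $R_0$-linear tensor category and $R$ is any $R_0$-algebra. An abelian $2$-ring $C$ is \emph{locally projectively generated} if it contains a commutative algebra $B$ such that $B \otimes -$ is exact and faithful and $\Mod(B) \simeq \wP$ for some $P$ of countable type.
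\end{defi}

As in \cite[3.5]{BC}, a \emph{stack} is an fpqc stack of categories; Section \ref{groupoids} shows that groupoids would do as well. An object $\Phi$ of $\Qc(\cX)$ assigns an $A$-module $\Phi(\xi)$ to each $\xi \in \cX(A)$, functorially in $\xi$ and compatibly with base change. Colimits and tensor products are formed pointwise. Large limits such as this one are taken in a larger universe.

The \emph{spectrum} $\SPEC(C)$ of a $2$-ring $C$ is the stack whose $A$-points are the cocontinuous tensor functors $C \to \Mod(A)$. For a full substack $\cX \subseteq \SPEC(C)$, evaluation defines a cocontinuous tensor functor $\varepsilon : C \to \Qc(\cX)$. One calls $C$ \emph{stacky} if $\varepsilon$ is an equivalence for $\cX = \SPEC(C)$.

\begin{lemma}\label{affine}
Let $B$ be a commutative algebra in $C$, and let $\cX_B \subseteq \SPEC(\Mod(B))$ be the preimage of $\cX$. Then $\Qc(\cX_B) \simeq \Mod(\varepsilon B)$, and evaluation on $\Mod(B)$ corresponds to the functor induced by $\varepsilon$.
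\end{lemma}

\begin{proof}
By \cite[5.3.1]{Bra}, an $A$-point of $\cX_B$ is a pair $(F,h)$ consisting of $F \in \cX(A)$ and an $A$-algebra homomorphism $h : F(B) \to A$; it sends $M$ to $F(M) \otimes_{F(B),h} A$. Every $F$ gives a universal pair over the ring $F(B)$, and $(F,h)$ is its base change along $h$. Evaluating at the universal pairs turns an object of $\Qc(\cX_B)$ into an $\varepsilon B$-module. The inverse sends $\Phi$ to $(F,h) \mapsto \Phi(F) \otimes_{F(B),h} A$.
\end{proof}


\subsection{Algebras and fiber functors}

The \emph{covariant} linear functors $P \to \Mod(\QQ)$ also form a $2$-ring under Day convolution. Writing $h^X = \Hom(X,-)$, we have $h^X \otimes h^Y = h^{X \otimes Y}$, and the unit is $O := h^1$. A \emph{$P$-algebra}, or simply an \emph{algebra}, is a commutative algebra in this $2$-ring, that is, a lax tensor functor $L : P \to \Mod(\QQ)$.

We calculate in algebras as in commutative rings. Elements of $L(X)$ are said to have \emph{type} $X$. Elements $x,y$ of types $X,Y$ have a product $xy$ of type $X \otimes Y$, and the symmetry of $P$ carries $xy$ to $yx$. The \emph{scalars} $L(1)$ form a ring, and $L \otimes_{L(1)} B$ is an algebra for every $L(1)$-algebra $B$. Subalgebras and ideals are in particular subfunctors. Adjoining a variable $x$ of type $X$ means passing to $L[x] = L \otimes \Sym(h^X)$.

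\begin{defi}
A \emph{fiber functor} over a ring $A$ is a tensor functor $P \to \Mod(A)$ with flat values. The fiber functors form a full substack $\Fib(P) \subseteq \SPEC(\wP)$.
\end{defi}

\begin{lemma}
A fiber functor is the same as an algebra $F$ with the following properties, the base ring being $F(1)$.
\begin{itemize}
\item[\textup{(F1)}] Every $t \in F(X \otimes Y)$ is a finite sum $\sum x_i y_i$ with $x_i \in F(X)$, $y_i \in F(Y)$.
\item[\textup{(F2)}] If $\sum_i x_i y_i = 0$, there are finitely many $x'_j \in F(X)$ and scalars $b_{ij}$ such that $x_i = \sum_j b_{ij} x'_j$ for all $i$ and $\sum_i b_{ij} y_i = 0$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(F1) says that $F(X) \otimes_{F(1)} F(Y) \to F(X \otimes Y)$ is surjective. (F2) implies that it is injective, and for $Y = 1$ it is the equational criterion for flatness of $F(X)$. Conversely, let $F$ be a fiber functor over $A$ and let $K$ be the kernel of $(y_i) : A^n \to F(Y)$. By flatness $(x_i)$ comes from $F(X) \otimes_A K$, which is (F2).
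\end{proof}

An algebra homomorphism between fiber functors over $A$ and $A'$ is a ring homomorphism $A \to A'$ together with a tensor transformation $F \otimes_A A' \to F'$. So an object of $\Qc(\Fib(P))$ is a functor $\Phi$ on fiber functors and algebra homomorphisms, with $\Phi(F)$ naturally an $F(1)$-module, such that the maps $\Phi(F) \otimes_A B \to \Phi(F \otimes_A B)$ are bijective.


\subsection{Rank}

\begin{defi}
For $t \in L(X \otimes Y)$, regard $t^n$ as an element of type $X^{\otimes n} \otimes Y^{\otimes n}$ and let $\Lambda^n t$ be its antisymmetrization in the $n$ factors $X$. We say that $t$ has \emph{rank $\leq n$} if $\Lambda^{n+1} t = 0$. An algebra has \emph{finite rank} if all such $t$ do. A tensor category has finite rank if all morphisms $1 \to X \otimes Y$ do; for $P$ this means that $O$ has finite rank.
\end{defi}

Since $t^n$ is fixed by simultaneous permutations, $\Lambda^n t$ is antisymmetric in the factors $Y$ as well. A product $xy$ has rank $\leq 1$. Rank does not increase under morphisms $X \to X'$ and $Y \to Y'$, under multiplication by scalars, or under homomorphisms. Expanding $(t+t')^n$ shows that rank is subadditive.

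It follows that fiber functors have finite rank. It also follows that finite rank passes to subalgebras, quotients, finite products, directed unions and extensions of scalars, and from $L$ to $L \oplus I$ when $I$ is a nilpotent ideal.

\begin{rem}
If $X$ has a dual and $t$ is the coevaluation, then $\Lambda^n t$ is the coevaluation of $\Lambda^n X$. Hence a rigid $P$ has finite rank if and only if each object is killed by an exterior power. In this case flatness is automatic and $\Fib(P) = \SPEC(\wP)$.
\end{rem}


\subsection{Invariant theory}

By a \emph{group} we mean a possibly infinite product of groups $\GL_n$ over $\QQ$. Its representations, always rational, are direct sums of finite-dimensional irreducible ones, each of which factors through a finite subproduct. The projection onto the invariants is the \emph{Reynolds operator} $\Rey$. If $G$ acts on an algebra $L$, then $\Rey : L \to L^G$ is $L^G$-linear.

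Let $W$ be a finite-dimensional representation and $y \in L(Y) \otimes W$ an invariant element. Each $\lambda \in W^{* \otimes d}$ gives an element $\lambda(y^d) \in L(Y^{\otimes d})$, and $\lambda \mapsto \lambda(y^d)$ is equivariant. For $d = 1$ we call these elements the \emph{coordinates} of $y$. Any finitely many elements of $L(Y)$ are coordinates of a single invariant $y$. Elements of different types can be combined by taking direct sums in $P$.

Sequences $(V_d)_{d \geq 0}$ of representations of the symmetric groups $\Sigma_d$ form a tensor category. Its commutative algebras are called \emph{twisted commutative algebras} (see \cite{SS}). One example is the tensor algebra $\mathrm{T}(N) = (N^{\otimes d})$ of a module $N$ over a ring. Another one is
\[\cA_d = (W^{* \otimes d})^G,\]
and for a second finite-dimensional representation $W'$, the spaces
\[\cM_d = (W'^* \otimes W^{* \otimes d})^G\]
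form an $\cA$-module. The next lemma is a form of the theorems of Hilbert and Weyl.

\begin{lemma}\label{hilbert}
The twisted commutative algebra $\cA$ is finitely presented, and the $\cA$-module $\cM$ is finitely generated.
\end{lemma}

\begin{proof}
Let $w = \dim W$. Call a sequence \emph{bounded} if only partitions with at most $w$ rows occur in it. By Schur--Weyl duality, $\cA$ and $\cM$ are bounded, and the exact tensor functor
\[V \mapsto V(\QQ^w) = \bigoplus_d \bigl(V_d \otimes (\QQ^w)^{\otimes d}\bigr)_{\Sigma_d}\]
kills no nonzero bounded sequence. By Hilbert's theorem, $\cA(\QQ^w) = \Sym(W^* \otimes \QQ^w)^G$ is a finitely generated ring and $\cM(\QQ^w)$ is a finite module over it. Hence $\cA$ and $\cM$ are generated in bounded degree, and so finitely generated.

Write $\cA$ as a quotient of a free twisted commutative algebra $\mathcal{B}$ on finitely many generators of positive degree. Let $I \subseteq \mathcal{B}$ be the sum of the isotypic components with more than $w$ rows. This ideal maps to zero in $\cA$. It is spanned by permuted monomials, antisymmetrized in some $w+1$ positions. These positions meet at most $w+1$ factors of the monomial, so $I$ is finitely generated. Finally, $\mathcal{B}/I$ is bounded and $(\mathcal{B}/I)(\QQ^w)$ is a noetherian ring. Thus the ideals of $\mathcal{B}/I$ satisfy the ascending chain condition, and the kernel of $\mathcal{B}/I \to \cA$ is finitely generated.
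\end{proof}

We also use the two fundamental theorems for $\GL(V)$, where $\dim V = n$ (\cite[Chapters 9, 11]{Pro2}). The first says that the invariants in $V^{\otimes a} \otimes V^{* \otimes b}$ are spanned by complete contractions. Together they give
\begin{equation}\label{fundamental}
\Sym(E \otimes V \oplus E' \otimes V^*)^{\GL(V)} = \Sym(E \otimes E') \big/ \bigl(\Lambda^{n+1} E \otimes \Lambda^{n+1} E'\bigr)
\end{equation}
for vector spaces $E,E'$. This is an identity of Schur functors, so it holds for objects $E,E'$ of any $2$-ring.


\section{Proof of the Embedding Theorem}


\subsection{Decomposing one tensor}

Let $L$ be an algebra of finite rank with an action of a group $G$. An \emph{extension} of $(L,G)$ is an algebra $L' \supseteq L$ of finite rank with an action of a group $G \times H$, such that $L'^H = L$ as algebras with $G$-action. Extensions can be composed. The union of a continuous well-ordered chain of extensions is again an extension, with the product of all the groups that were added.

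\begin{lemma}\label{step}
Let $t \in L(X \otimes Y) \otimes W$ be invariant. There are an extension $(L', G \times \GL_n)$ and elements $x_j \in L'(X)$, $y_j \in L'(Y) \otimes W$ for $1 \leq j \leq n$, such that
\begin{enumerate}
\item $t = \sum_j x_j y_j$;
\item if $z \in L(Z) \otimes W^*$ and the contracted product $\langle t,z \rangle \in L(X \otimes Y \otimes Z)$ is zero, then $\langle y_j,z \rangle = 0$ for all $j$.
\end{enumerate}
If $P$ and $L$ are countable, so is $L'$.
\end{lemma}

\begin{proof}
\textit{1. The generic decomposition.} Regard $t$ as an element of type $X \otimes (Y \otimes W)$, and choose $n \geq 1$ at least as large as its rank. Adjoin variables $x_j$ of type $X$ and $y_j$ of type $Y \otimes W$, put $\tau = \sum_j x_j y_j$, and let
\[L'' = L[x_1,\dotsc,x_n,y_1,\dotsc,y_n]/(t - \tau).\]
We let $G$ act so that the $x_j$ and the $y_j \in L''(Y) \otimes W$ are invariant. We let $\GL_n$ act trivially on $L$, by the standard representation on the $x_j$, and by its dual on the $y_j$. By \eqref{fundamental}, the $\GL_n$-invariants of the polynomial algebra are $L[\tau]/(\Lambda^{n+1} \tau)$. Since $t - \tau$ is invariant, we get
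\[L''^{\GL_n} = L/(\Lambda^{n+1} t) = L.\]
In the rest of the proof, invariants and $\Rey$ refer to $\GL_n$. Let $J$ consist of all elements $a$ of $L''$ such that $\Rey(aa') = 0$ for all elements $a'$, of any type. This is an ideal, stable under $G \times \GL_n$, and $J \cap L = 0$. So $L' = L''/J$ still has invariants $L$. To check that $a \in J$, it suffices to let $a'$ run through the monomials in a set of generators of $L''$ over $L$.

\textit{2. The second property.} Let $a'$ be a monomial in the variables. By the first fundamental theorem, $\Rey(\langle y_j,z \rangle a')$ is a linear combination of complete contractions. In each of them $\langle y,z \rangle$ is contracted with a copy of $x$, which produces the factor $\sum_j x_j \langle y_j,z \rangle = \langle t,z \rangle = 0$. Hence $\langle y_j,z \rangle \in J$.

\textit{3. The algebra $L'$ has finite rank.} Let $s \in L''(X_1 \otimes X_2)$. Choose an invariant $v \in L''(Z) \otimes V$ whose coordinates generate $L''$ over $L$, in such a way that $s = \pi(v_0)$ for a coordinate $v_0$ and a morphism $\pi : Z \to X_1 \otimes X_2$. By Lemma \ref{hilbert} there are finitely many $\tau_i \in L(Z^{\otimes d_i})$ such that $\Rey$ of any monomial in the coordinates of $v$ is a linear combination of products of the $\tau_i$, with the factors $Z$ permuted.

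For $1 \leq p \leq d_i$, apply $\pi$ to the $p$-th factor of $\tau_i$ and view the result as a tensor of type $X_1 \otimes (X_2 \otimes Z^{\otimes (d_i - 1)})$. These finitely many tensors lie in $L$, so their ranks are bounded by some $r$. We claim that $\Lambda^m s \in J$ for $m > r \sum_i d_i$.

Let $a'$ be a monomial in the coordinates of $v$. We obtain $\Rey(\Lambda^m s \cdot a')$ from $\Rey(v_0^m a')$ by applying $\pi$ to the first $m$ factors and antisymmetrizing the resulting $m$ factors $X_1$. Consider one of the permuted products of the $\tau_i$ which make up $\Rey(v_0^m a')$. By the pigeonhole principle there is a pair $(i,p)$ such that $r+1$ of the first $m$ factors are the $p$-th factors of $r+1$ different copies of $\tau_i$. Antisymmetrizing just the corresponding $r+1$ factors $X_1$ gives zero by the choice of $r$. The full antisymmetrization factors through this partial one, so the claim follows.
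\end{proof}


\subsection{Algebras of finite rank are algebras of invariants}

\begin{prop}\label{tower}
Every pair $(L,G)$ with $L$ of finite rank has an extension $(F, G \times H)$ in which $F$ is a fiber functor. If $P$ and $L$ are countable, $F$ can be chosen countable.
\end{prop}

\begin{proof}
Each instance of (F1) or (F2) in $L$ can be solved in an extension. For (F1), write the given tensor as a coordinate of an invariant $t$ and apply Lemma \ref{step}. For (F2), let $\sum_i x_i y_i = 0$. Choose an invariant $t \in L(X) \otimes W$ and $\lambda_i \in W^*$ with $x_i = \lambda_i(t)$. The lemma, applied to the type $X \otimes 1$, gives $t = \sum_j x'_j b_j$ with $b_j \in L'(1) \otimes W$. The element $z = \sum_i y_i \otimes \lambda_i$ satisfies $\langle t,z \rangle = 0$, hence $\langle b_j,z \rangle = 0$. So the scalars $b_{ij} = \lambda_i(b_j)$ are a solution.

Well-order the instances in $L$ and solve them one after another, taking unions at limit stages. Call this a \emph{round}. The union of an infinite sequence of rounds satisfies (F1) and (F2). In the countable case every round has countably many steps.
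\end{proof}


\subsection{Fullness}

If $G$ acts on a ring $A$, let $\Mod_G(A)$ be the $2$-ring of equivariant $A$-modules.

\begin{prop}\label{full}
If $P$ has finite rank, there is a fiber functor $F$ with an action of a group $G$ such that
\[\wP \to \Mod_G(F(1)), \quad M \mapsto M \otimes_P F\]
is fully faithful.
\end{prop}

\begin{proof}
We need a second kind of extension of a pair $(L,G')$. Let $V \subseteq L(X)$ be a finite-dimensional subrepresentation. Adjoin the following variables: an invariant $\xi$ of type $X$ and bidegree $(1,0)$; scalars $c_v$ of bidegree $(0,1)$, depending linearly and equivariantly on $v \in V$; and an invariant scalar $c$ of bidegree $(1,1)$. Impose the relations
\[c_v \, \xi = c \, v \qquad (v \in V),\]
and kill all bidegrees outside $\{0,1\}^2$. The result $L'$ is the sum of $L$ and a nilpotent ideal, so $(L', G' \times \Gm^2)$ is an extension. We have $L'_{1,0} = L \otimes h^X$. The component $L'_{1,1}$ is the quotient of $(L \otimes h^X \otimes V) \oplus Lc$ by the graph of a map from the first summand to the second. Hence multiplication by $c$ is an isomorphism $L \to L'_{1,1}$.

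Now run the construction of Proposition \ref{tower}, starting with $O$ and the trivial group. In every round, also perform the extension above for all pairs $(X,V)$ available when the round begins. Let $(F,G)$ be the outcome. Our functor is cocontinuous and every presheaf is a colimit of representable ones. So it is enough to show that each morphism $u : F(X) \to M \otimes_P F$ in $\Mod_G(F(1))$ has the form $x \mapsto m \otimes x$ for a unique $m \in M(X)$.

Consider a step $L \subseteq L'$ belonging to $(X,V)$. Write $G = G' \times \Gm^2 \times G''$, so that $F^{G''} = L'$ and $L^{G'} = O$. The part of $F$ which is invariant under $G' \times G''$ and has bidegree $(1,0)$ is $h^X$, generated by $\xi$. Since $M \otimes_P -$ respects isotypic decompositions, $u(\xi) = m \otimes \xi$ for a unique $m \in M(X)$. For $v \in V$ we get
\[c\,(u(v) - m \otimes v) = c_v\,(u(\xi) - m \otimes \xi) = 0.\]
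The element $u(v) - m \otimes v$ is invariant under $\Gm^2 \times G''$, so it lies in $M \otimes_P L$. Multiplication by $c$ is injective there, because it maps $L$ isomorphically onto a direct summand of $F$. Hence $u(v) = m \otimes v$ for all $v \in V$.

Fix one such step, with data $\xi_0$ and $m_0$. Any $x \in F(X)$ lies, together with $\xi_0$, in a space $V$ treated in a later round. The element $m$ belonging to that step satisfies $m \otimes \xi_0 = u(\xi_0)$, so $m = m_0$. Therefore $u(x) = m_0 \otimes x$.
\end{proof}


\subsection{From quotient stacks to schemes}

\begin{lemma}\label{scheme}
If a group $G$ acts on a ring $A$, there are a quasi-compact separated scheme $S$ and a fully faithful cocontinuous tensor functor $\Mod_G(A) \to \Qc(S)$ which takes $A$-flat modules to flat sheaves.
\end{lemma}

\begin{proof}
Let $B = \cO(G)$ and let $g \in G(B)$ be the universal point. Let $S_0$ be obtained from $\mathbb{P}^1_B$ by contracting the sections $0$ and $1$ to a single $\QQ$-point. Explicitly, $S_0$ is glued from the spectra of
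\[\QQ \times_{B \times B} B[s] = \QQ + s(s-1)B[s] \quad \text{and} \quad B[s^{-1},(s-1)^{-1}]\]
along the spectrum of $B[s,s^{-1},(s-1)^{-1}]$. The first two rings generate the third, so $S_0$ is separated.

For a finite-dimensional representation $V$, take the trivial bundle with fiber $V$ on $\mathbb{P}^1_B$. Glue it to the vector space $V$ by the identity along $0$ and by $g$ along $1$. By Milnor patching \cite[\S 2]{Mil} this defines a vector bundle $\omega(V)$ on $S_0$, and $\omega$ is a tensor functor. Sections of the trivial bundle are constant along $\mathbb{P}^1$, so
\[\Gamma(S_0,\omega(V)) = \{v \in V : gv = v \text{ in } V \otimes B\} = V^G.\]
Extend $\omega$ by direct sums to all representations. It is a cocontinuous tensor functor. It is fully faithful by the displayed formula and duality, since $\Gamma(S_0,-)$ commutes with direct sums. It therefore embeds $\Mod_G(A)$ fully faithfully into the category of $\omega(A)$-modules. This is $\Qc(S)$, where $S$ is the relative spectrum of $\omega(A)$ over $S_0$.

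The algebra $\omega(\cO(G))$ is a direct sum of vector bundles, one of them $\cO_{S_0}$, so it is faithfully flat. After base change to it, $\omega$ becomes the forgetful functor followed by extension of scalars. This proves the assertion on flatness.
\end{proof}

\begin{thm}\label{embedding}
For a small tensor category $P$ the following are equivalent:
\begin{enumerate}
\item $P$ has finite rank.
\item There is a faithful tensor functor $P \to \Mod(A)$ for some ring $A$.
\item There is a fully faithful tensor functor $P \to \Qc(S)$ for some quasi-compact separated scheme $S$.
\end{enumerate}
Both functors can be chosen with flat values, and the second one so that its cocontinuous extension to $\wP$ is fully faithful.
\end{thm}

\begin{proof}
The categories $\Mod(A)$ and $\Qc(S)$ have finite rank, and a faithful tensor functor detects the vanishing of $\Lambda^n t$. So each of 2 and 3 implies 1. The rest is Proposition \ref{full}, followed by the forgetful functor or by Lemma \ref{scheme}.
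\end{proof}


\section{Proof of the Recognition Theorem}

Until Theorem \ref{duality}, $P$ is countable and of finite rank, and $\Phi$ is a fixed object of $\Qc(\Fib(P))$. We want a presheaf $M$ with $\Phi(F) = M \otimes_P F$. The right hand side does not involve the multiplication of $F$. We will therefore extend $\Phi$ to more general algebras, among which the multiplication can be degenerated to zero. For any algebra $K$ put
\[\Phi^+(K) = \lim_{u : K \to F} \Phi(F),\]
where $u$ runs through the homomorphisms to fiber functors. This is a $K(1)$-module, functorial in $K$, and it equals $\Phi(K)$ if $K$ is a fiber functor. We write $\psi_u$, or $\psi_F$, for the components of $\psi \in \Phi^+(K)$.

An action of $G$ on a fiber functor $F$ is given by a homomorphism $F \to F \otimes \cO(G)$. It induces $\Phi(F) \to \Phi(F) \otimes \cO(G)$, so that $G$ acts on $\Phi(F)$.


\subsection{Continuity}

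Let $E$ be the ring of locally constant $\QQ$-valued functions on a profinite set, and let $D$ be an algebra with a homomorphism $E \to D(1)$. The \emph{stalk} $D_\tau$ at a point $\tau$ is the localization at the corresponding maximal ideal of $E$, and it is also the quotient by that ideal. Flatness and bijectivity are local properties. So if all stalks are fiber functors, then $D$ is one, and $\Phi(D)$ is an $E$-module with stalks $\Phi(D_\tau)$.

\begin{lemma}\label{countable}
A fiber functor $F$ is the directed union of its countable subalgebras $F_0$ which are fiber functors, and $\Phi(F) = \colim \Phi(F_0)$.
\end{lemma}

\begin{proof}
Choose a solution for each instance of (F1) and (F2) in $F$. Closing a countable subset under the algebra operations and the chosen solutions gives a countable fiber functor. This proves the first claim.

Fix $F_0$. The subsets $\tau$ of $\coprod_X F(X)$ form a profinite set in which the finite subsets are dense. Let $F_\tau$ be the closure of $F_0 \cup \tau$ in the above sense. It is the union of the $F_\sigma$ for finite $\sigma \subseteq \tau$. Let $D \subseteq F \otimes E$ consist of the locally constant functions $z$ with $z(\tau) \in F_\tau$ for all $\tau$. Then $D_\tau = F_\tau$, and the stalk at the largest subset $\tau_1$ is $F$.

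Lift $\varphi \in \Phi(F)$ to $\Phi(D)$. The image of the lift in $\Phi(F) \otimes E$ is a locally constant function with value $\varphi$ at $\tau_1$, hence also at some finite $\sigma$. So $\varphi$ comes from $\Phi(F_\sigma)$. Similarly, suppose that an element of $\Phi(F_0)$ dies in $\Phi(F)$. Its image in $\Phi(D)$ vanishes at $\tau_1$, hence near $\tau_1$, hence in $\Phi(F_\sigma)$ for some finite $\sigma$.
\end{proof}

Now let a fiber functor $F$ be the colimit of algebras $L_1 \to L_2 \to \cdots$. Let $f = (f_k : L_k \to F_k)$ be any sequence of homomorphisms to fiber functors; no compatibility is required. It defines a homomorphism $F \to \prod F_k / \bigoplus F_k$. The fiber product
\[D = F \times_{\prod F_k / \bigoplus F_k} \prod F_k\]
lives over the profinite set $\NN \cup \{\infty\}$, with stalks $F_k$ and $F$. Lift $\varphi \in \Phi(F)$ to $\Phi(D)$ and take the values of the lift at the points $k$. Two lifts agree near $\infty$, so this defines
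\[f_* \varphi \in \prod \Phi(F_k) \Big/ \bigoplus \Phi(F_k).\]

\begin{lemma}\label{asymptotic}
This construction has the following properties.
\begin{enumerate}
\item It is compatible with homomorphisms $F_k \to F'_k$. Replacing $f_k$ by $L_k \to L_{k+1} \to F_{k+1}$ shifts the sequence $f_* \varphi$ by one place.
\item If $f_k$ is the restriction of $g_k : F \to F_k$ for all $k$, then $f_* \varphi = (\Phi(g_k) \varphi)_k$.
\item If $K \to L_1$ is a homomorphism and $\psi \in \Phi^+(K)$, then $f_* \psi_F = (\psi_{F_k})_k$.
\item If all the data are $G$-equivariant and $\varphi$ is invariant, then $f_* \varphi$ is represented by a sequence of invariants.
\end{enumerate}
\end{lemma}

\begin{proof}
The operations in 1 induce homomorphisms between the algebras $D$ which are the identity on $F$. In 2 and 3 we have homomorphisms $F \to D$ and $K \to D$, which provide the required lifts. In 4, $G$ acts rationally on $D$, because $D$ is the sum of $\bigoplus F_k$ and of equivariant images of the $L_k$. So $\varphi$ has an invariant lift.
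\end{proof}


\subsection{Lifts}

This is the step which uses flatness. Let $G$ act trivially on an algebra $K$, and consider an algebra with $G$-action of the form
\begin{equation}\label{presented}
L = K[y]/(\rho) \quad \text{with} \quad L^G = K.
\end{equation}
Here $K[y]$ is freely generated by the coordinates of an invariant $y \in K[y](Y) \otimes W$, and we divide by the coordinates of an invariant $\rho \in K[y](Z) \otimes W'$.

Let $u : K \to F$ be a homomorphism to a fiber functor over $A$. A \emph{lift} of $u$ to $L$ is an $A$-algebra $B$ with $G$-action such that $B^G = A$, together with an equivariant homomorphism $L \to F \otimes_A B$ extending $u$. The action on the target is through $B$ only.

\begin{lemma}\label{lifts}
Lifts exist. Any two lifts are the images of a third one under equivariant homomorphisms of $A$-algebras.
\end{lemma}

\begin{proof}
Put $N = F(Y)$ and $N' = F(Z)$; tensor products of $A$-modules are taken over $A$. Equivariant homomorphisms $K[y] \to F \otimes B$ extending $u$ correspond to invariants $\eta \in N \otimes W \otimes B$. Such a homomorphism factors through $L$ if and only if the image $\rho(\eta) \in N' \otimes W' \otimes B$ of $\rho$ vanishes.

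By Lazard's theorem \cite{Laz}, $N$ is a directed colimit of finite free modules $U_j$. Let $R_j = \Sym_A(U_j^* \otimes W^*)$, with its tautological invariant $\eta_j \in U_j \otimes W \otimes R_j$. With $\cA$ and $\cM$ as in Lemma \ref{hilbert}, we have
\[R_j^G = \bigoplus_d (\cA_d \otimes U_j^{* \otimes d})_{\Sigma_d}.\]
Hence $A$-algebra homomorphisms $R_j^G \to A$ correspond to homomorphisms of twisted commutative algebras $\cA \to \mathrm{T}(U_j)$.

\textit{1. Existence.} For $\lambda \in \cA_d$ the element $\lambda(y^d)$ lies in $L^G = K$. So $\lambda \mapsto u(\lambda(y^d))$ is a homomorphism $\cA \to \mathrm{T}(N)$. Since $\cA$ is finitely presented, it lifts to some $\mathrm{T}(U_{j_0})$, and thus compatibly to $\mathrm{T}(U_j)$ for all $j \geq j_0$. Put $B_j = R_j \otimes_{R_j^G} A$. Then $B_j^G = A$, and $\eta_j$ defines a homomorphism $K[y] \to F \otimes B_j$. On invariants it agrees with $K[y]^G \to L^G = K \to F$, because $K[y]^G$ is generated by $K$ and the $\lambda(y^d)$.

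It remains to impose the relation $\rho$ without changing the invariants. For $\mu \in \cM_d$ put
\[c_j(\mu) = \mu\bigl(\rho(\eta_j) \otimes \eta_j^{\otimes d}\bigr) \in (N' \otimes U_j^{\otimes d} \otimes B_j)^G = N' \otimes U_j^{\otimes d}.\]
These elements are compatible with the transition maps: for $j \leq j'$ there is an equivariant $A$-algebra homomorphism $B_{j'} \to B_j$ which sends $\eta_{j'}$ to the image of $\eta_j$. Their common image in $N' \otimes N^{\otimes d}$ is the image of the invariant $\mu(\rho y^d)$ of $K[y]$. This is zero, since $\mu(\rho y^d)$ vanishes in $L$. So we can fix $j$ such that $c_j(\mu) = 0$ for $\mu$ in a finite generating set of $\cM$.

Apply Lazard's theorem to $N'$. We find a finite free module $U' \to N'$ and an invariant $r \in U' \otimes W' \otimes B_j$ above $\rho(\eta_j)$ such that $\mu(r \otimes \eta_j^{\otimes d}) = 0$ in $U' \otimes U_j^{\otimes d}$ for the generators $\mu$. The same equation then holds for all $\mu \in \cM$. Let $\mathfrak{b} \subseteq B_j$ be the ideal generated by the entries of $r$. As an $A$-module it is an equivariant quotient of
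\[\bigoplus_d (U' \otimes U_j^{\otimes d})^* \otimes W'^* \otimes W^{* \otimes d}.\]
So $\mathfrak{b}^G$ is spanned by the entries of the elements $\mu(r \otimes \eta_j^{\otimes d})$, and is zero. Thus $B_j/\mathfrak{b}$ has invariants $A$ and carries a lift.

\textit{2. Comparison.} Let $(B,\eta)$ and $(B',\eta')$ be lifts. For large $j$, both $\eta$ and $\eta'$ come from invariants with coefficients in $U_j$, that is, from equivariant homomorphisms $R_j \to B$ and $R_j \to B'$. On invariants these give two homomorphisms $\cA \to \mathrm{T}(U_j)$, which agree in $\mathrm{T}(N)$ because both lifts extend $u$. As $\cA$ is finitely generated, we may enlarge $j$ so that they are equal. The image $B''$ of $R_j$ in $B \times B'$ then has invariants $A$. The element $\eta''$ induced by $\eta_j$ satisfies $\rho(\eta'') = 0$, because $N' \otimes B'' \to N' \otimes (B \times B')$ is injective. So $(B'',\eta'')$ is a lift which maps to both given ones.
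\end{proof}


\subsection{Invariant sections depend only on invariants}

\begin{prop}\label{key}
Let $G$ act on a countable fiber functor $F$. Then evaluation at $F$ is a bijection $\Phi^+(F^G) \to \Phi(F)^G$.
\end{prop}

\begin{proof}
Put $K = F^G$. Evaluation lands in the invariants, because the coaction and the inclusion $F \to F \otimes \cO(G)$ agree on $K$.

We first write $F$ as the colimit of a sequence of algebras $L_k$ of the form \eqref{presented}. Since $F$ is countable, we can reach it from $K$ by adjoining, at each step, a finite-dimensional representation of generators and one of relations. By Lemma \ref{hilbert}, the invariants at each step are generated over $K$ by finitely many elements. We add the relations identifying these with their images in $F^G = K$, which ensures $L_k^G = K$.

Let $\varphi \in \Phi(F)^G$, and let $u : K \to F'$ be a homomorphism to a fiber functor. Choose a lift $f_k : L_k \to F' \otimes B_k$ of $u$ for each $k$. We have
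\[\Phi(F' \otimes B_k)^G = (\Phi(F') \otimes B_k)^G = \Phi(F').\]
So by Lemma \ref{asymptotic}.4, $f_* \varphi$ is a sequence in $\Phi(F')$, well defined up to finitely many terms. By Lemmas \ref{lifts} and \ref{asymptotic}.1, it does not depend on the choice of the lifts. A lift to $L_{k+1}$ restricts to a lift to $L_k$, so the sequence eventually agrees with its own shift. It is therefore eventually constant. Let $\varphi_u$ be its eventual value.

Lifts can be pushed forward along homomorphisms $F' \to F''$, so the $\varphi_u$ form an element of $\Phi^+(K)$. If $u$ is the inclusion $K \subseteq F$, we may take for every $f_k$ the restriction of the coaction $F \to F \otimes \cO(G)$. Then Lemma \ref{asymptotic}.2 gives $\varphi_u = \varphi$. Conversely, if $\varphi = \psi_F$ with $\psi \in \Phi^+(K)$, then $\varphi_u = \psi_u$ for all $u$ by Lemma \ref{asymptotic}.3. We have constructed an inverse.
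\end{proof}

\begin{cor}\label{graded}
Let $L$ and $L'$ be countable algebras of finite rank.
\begin{enumerate}
\item For a countable $L(1)$-algebra $B$ we have $\Phi^+(L) \otimes_{L(1)} B \cong \Phi^+(L \otimes_{L(1)} B)$. In particular, a $\mathbb{Z}^r$-grading of $L$ induces one of $\Phi^+(L)$.
\item If a homomorphism $L \to L'$ of $\mathbb{Z}^r$-graded algebras is bijective in the degrees $0$ and $w$, then $\Phi^+(L)_w \to \Phi^+(L')_w$ is bijective.
\end{enumerate}
\end{cor}

\begin{proof}
1. By Proposition \ref{tower}, $L = F^H$ for a countable fiber functor $F$. Then $F \otimes_{L(1)} B$ is a fiber functor with invariants $L \otimes_{L(1)} B$. Apply Proposition \ref{key} to both.

2. A grading is an action of $G = \Gm^r$. Choose $F$ with an action of $G \times H$ such that $F^H = L$. Then $\Phi^+(L)_0 = \Phi(F)^{G \times H} = \Phi^+(L_0)$. Apply this to $L[e]/(e^2)$, where $e$ is a scalar of degree $-w$. We get $\Phi^+(L)_0 \oplus \Phi^+(L)_w e = \Phi^+(L_0 \oplus L_w e)$, naturally in $L$, and the claim follows.
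\end{proof}


\subsection{Every sheaf comes from a presheaf}

For a countable linear functor $N : P \to \Mod(\QQ)$, let $O \oplus N$ be the square-zero extension with $N$ in degree $1$, and put
\[T(N) = \Phi^+(O \oplus N)_1.\]

\begin{lemma}\label{linear}
For a countable $\NN$-graded algebra $L$ of finite rank there is a natural isomorphism $\Phi^+(L)_1 \cong T(L_1)$.
\end{lemma}

\begin{proof}
We show that both homomorphisms $L \to L_0 \oplus L_1 \leftarrow O \oplus L_1$ induce bijections on $\Phi^+(-)_1$. For the first this is Corollary \ref{graded}.2. For the second, let $s$ be a scalar variable and consider
\[O[s] \oplus L_1[s] \longrightarrow (O \oplus s L_0[s]) \oplus L_1[s].\]
Here $O \oplus sL_0[s]$ is the fiber product of $O$ and $L_0[s]$ over $L_0$, so both sides have finite rank. Give $s$ the bidegree $(1,0)$ and $L_1$ the bidegree $(0,1)$. The homomorphism is bijective in bidegree $(0,0)$ and in all bidegrees $(d,1)$. So it induces a bijection on $\bigoplus_d \Phi^+(-)_{d,1}$. Setting $s = 1$ turns it into $O \oplus L_1 \to L_0 \oplus L_1$, and we conclude by Corollary \ref{graded}.1.
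\end{proof}

\begin{lemma}\label{colimits}
The functor $T$ preserves countable direct sums and cokernels.
\end{lemma}

\begin{proof}
Let a countable ring $B$ act on $N$, and put $L = (O \otimes B) \oplus N$. Then $T(N) \cong \Phi^+(L)_1$ is a $B$-module. We claim that $b \in B$ acts as $T(b)$. The endomorphism of $L$ which is the identity in degree $0$ and $b$ in degree $1$ is the composite of the coaction $L \to L[s]$ and the substitution $s \mapsto b$. It therefore sends $\varphi \in \Phi^+(L)_1$ first to $s\varphi$ and then to $b\varphi$, as claimed. By Corollary \ref{graded}.1, for every ideal $\mathfrak{a} \subseteq B$ we have
\[T(N)/\mathfrak{a}T(N) \cong T(N/\mathfrak{a}N).\]
In particular $T(0) = 0$. For $N = \bigoplus N_i$, let $B$ and $\mathfrak{a}$ be generated by the projections $e_i$. Then $N = \mathfrak{a}N$, so $T(N) = \bigoplus e_i T(N) = \bigoplus T(N_i)$. Thus $T$ preserves countable direct sums, and is additive. Given $g : N' \to N$, let $\QQ[s]$ act on $N' \oplus N$ by $s(n',n) = (0,g(n'))$ and take $\mathfrak{a} = (s)$. This gives $\coker T(g) \cong T(\coker g)$.
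\end{proof}

\begin{thm}\label{duality}
Let $P$ be a tensor category of countable type and of finite rank. Then evaluation is an equivalence of $2$-rings
\[\wP \simeq \Qc(\Fib(P)).\]
\end{thm}

\begin{proof}
First let $P$ be countable. Given $\Phi$, define a presheaf by $M_\Phi(X) = T(h^X)$. The canonical map $M_\Phi \otimes_P N \to T(N)$ is bijective for representable $N$. Every countable $N$ is the cokernel of a map between countable sums of representable functors, so by Lemma \ref{colimits} it is always bijective. For a countable fiber functor $F$ over $A$, Lemma \ref{linear} now gives natural isomorphisms
\[\Phi(F) = \Phi(F[s])_1 \cong T(F) \cong M_\Phi \otimes_P F.\]
They are $A$-linear. Indeed, the homomorphisms $F[s] \to F \oplus Fs \leftarrow (O \otimes A) \oplus Fs$ are $A$-linear, and we saw above that on the last algebra $a \in A$ acts as $T(a)$. By Lemma \ref{countable} the isomorphisms extend to all fiber functors, so $\Phi \cong \varepsilon(M_\Phi)$.

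Conversely, let $\Phi = \varepsilon(M)$. By Propositions \ref{tower} and \ref{key}, the natural map $M \otimes_P L \to \Phi^+(L)$ is bijective for all countable $L$ of finite rank. Hence $T(N) = M \otimes_P N$ and $M_\Phi \cong M$. Everything is natural in $\Phi$ and $M$, so $\varepsilon$ is an equivalence.

Now let $P = P_0 \otimes_{R_0} R$. Each of the countably many tensors of $P_0$ satisfies an equation $\Lambda^n t = 0$ in $P$. All these equations hold over some countable subring of $R$ containing the image of $R_0$. Replacing $R_0$ by this subring, we may assume that $P_0$ has finite rank. For the algebra $B = 1 \otimes_{R_0} R$ in $\widehat{P_0}$ we have $\wP = \Mod(B)$ and $\Fib(P) = \Fib(P_0)_B$. So the claim follows from the countable case and Lemma \ref{affine}.
\end{proof}


\subsection{Descent}

\begin{thm}\label{recognition}
A locally projectively generated $2$-ring $C$ is equivalent to $\Qc(\cX)$ for some stack $\cX$ if and only if it has finite rank.
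\end{thm}

\begin{proof}
Fix a faithfully flat algebra $B$ in $C$ with $\Mod(B) = \wP$ and $P$ of countable type.

Suppose that $C \simeq \Qc(\cX)$, and let $t : 1 \to X \otimes Y$. Form the colimit of the objects $\Lambda^n X \otimes \Lambda^n Y$ along multiplication by $t$. The morphism from $1$ to this colimit vanishes at every point of $\cX$ with values in a ring, so it is zero. As $B$ is compact in $\Mod(B)$, we get $B \otimes \Lambda^n t = 0$ for some $n$, and hence $\Lambda^n t = 0$.

Conversely, suppose that $C$ has finite rank. Since $B$ is projective in $\Mod(B)$, a morphism of $B$-modules $B \to X \otimes_B Y$ is induced by a morphism $1 \to X \otimes Y$ in $C$. So $P$ has finite rank.

A point $F$ of $\SPEC(C)$ over $A$ induces a functor $F_B : \Mod(B) \to \Mod(F(B))$. Let $\cX(A)$ consist of those $F$ for which $A \to F(B)$ is universally injective and $F_B$ takes flat values on $P$. Both conditions are stable under base change and fpqc local, so $\cX$ is a full substack.

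We claim that $\cX_B = \Fib(P)$. A point $(F,h)$ of $\SPEC(\Mod(B))$ is the base change of $F_B$ along $h$, which gives $\cX_B \subseteq \Fib(P)$. Now let $(F,h)$ lie in $\Fib(P)$. Then $h$ is a retraction of $A \to F(B)$, which is therefore universally injective. The identity of $F(B)$ and the composite $F(B) \to A \to F(B)$ together define a tensor functor $\Mod(B \otimes B) \to \Mod(F(B))$. Its composites with the two extensions of scalars $p_1,p_2 : \Mod(B) \to \Mod(B \otimes B)$ are $F_B$ and a base change of $(F,h)$. Both $p_1(P)$ and $p_2(P)$ are generating sets of compact projective objects. So each object of $p_1(P)$ is a direct summand of an object of $p_2(P)$. Hence $F_B$ takes flat values on $P$, and the claim is proved.

By Theorem \ref{duality} and Lemma \ref{affine}, the functor $\varepsilon : C \to \Qc(\cX)$ induces an equivalence on $B$-modules. It then induces equivalences on modules over $B \otimes B$ and $B \otimes B \otimes B$, which are algebras in $\Mod(B)$, and thus on descent data. Finally, both sides agree with their categories of descent data. For $C$ this is the Barr--Beck theorem, since $B \otimes -$ is exact and faithful. For $\Qc(\cX)$ it holds pointwise, because universally injective ring homomorphisms are of effective descent for modules \cite[Tag 08XA]{SP}.
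\end{proof}


\subsection{Groupoids suffice}\label{groupoids}

Let $\cX^{\simeq}$ be the stack in groupoids obtained from $\cX$ by discarding the non-invertible morphisms.

\begin{prop}
Theorems \ref{duality} and \ref{recognition} remain true with $\Fib(P)^{\simeq}$ and $\cX^{\simeq}$ in place of $\Fib(P)$ and $\cX$.
\end{prop}

\begin{proof}
The proofs of Lemma \ref{affine} and Theorem \ref{recognition} apply to groupoids without change. So it is enough to show that restriction $\Qc(\Fib(P)) \to \Qc(\Fib(P)^{\simeq})$ is an equivalence.

Let $\alpha : F \to F'$ and $\beta : F' \to F''$ be tensor transformations over $A$, and let $\Omega_0 \subseteq \Omega_1$ be closed subsets of a profinite set $\Omega$. There is a fiber functor $D$ with stalks $F$ on $\Omega_0$, $F'$ on $\Omega_1 \setminus \Omega_0$ and $F''$ elsewhere. Its elements are the functions $z$ such that, near each point $\tau$, the values of $z$ are the images of $z(\tau)$. Its formation commutes with pullback along maps of profinite sets, as one sees on stalks.

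Let $\Phi \in \Qc(\Fib(P)^{\simeq})$ and $\varphi \in \Phi(F)$. Take $\Omega = \Omega_1 = \NN \cup \{\infty\}$ and $\Omega_0 = \{\infty\}$. A lift of $\varphi$ to $\Phi(D)$ gives a sequence in $\Phi(F')$, unique up to finitely many terms. Pulling back along the shift shows that it is eventually constant. Call its eventual value $\Phi(\alpha)\varphi$. This definition is $A$-linear, commutes with base change and with morphisms $\Phi \to \Phi'$, and recovers $\Phi(\alpha)$ whenever that was already defined.

It remains to check composition. Take $\Omega = (\NN \cup \{\infty\})^2$, let $\Omega_0 = \{(\infty,\infty)\}$, and let $\Omega_1$ be the set of points with an infinite coordinate. A lift of $\varphi$ has the value $\Phi(\alpha)\varphi$ at $(k,\infty)$ for large $k$. So it has the value $\Phi(\beta)\Phi(\alpha)\varphi$ at $(k,l_k)$ for some $l_k \geq k$. The points $(k,l_k)$ converge to $(\infty,\infty)$, so for large $k$ this value is also $\Phi(\beta\alpha)\varphi$.
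\end{proof}


\section{Examples and counterexamples}


\subsection{PROPs}

A \emph{PROP} over a ring $R$ is an $R$-linear tensor category whose objects are the tensor powers of one object $X$. Its \emph{models} over an $R$-algebra $A$ are the $R$-linear tensor functors to $\Mod(A)$. A PROP with countably many generating operations and relations is of countable type.

If every generating operation has at least one input, then $\Hom(1,X^{\otimes n}) = 0$ for $n > 0$, so the PROP has finite rank. Lie bialgebras are an example. The PROPs of bialgebras and of Hopf algebras also have finite rank, because there $\Hom(1,X^{\otimes n})$ is spanned by a power of the unit. Theorems \ref{embedding} and \ref{duality} give:

\begin{cor}
A PROP $P$ of finite rank has a flat model which satisfies no identities besides those of $P$. If $P$ is countably presented, then every functorial construction of a module from a flat model $F$ which commutes with extension of scalars has the form $F \mapsto M \otimes_P F$, for a right $P$-module $M$ which is unique up to isomorphism.
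\end{cor}

For the PROP without operations, this says that the natural operations on flat modules are the direct sums of Schur functors with coefficients in $R$-modules.


\subsection{The adjunction is not idempotent}

One might hope to replace $\Fib(P)$ by the full spectrum in Theorem \ref{duality}. This fails in one of the smallest examples.

\begin{prop}\label{notstacky}
There is a stack $\cX$ such that the $2$-ring $\Qc(\cX)$ is not stacky.
\end{prop}

\begin{proof}
Linearize the ordered set $\{1 < X\}$, with the maximum as tensor product, and adjoin direct sums. The resulting $P$ is countable, and it has finite rank because $\Lambda^2 X = 0$. So $\wP \simeq \Qc(\Fib(P))$. An object of $\wP$ is a linear map of vector spaces. It is a direct sum of copies of $1$, of $X$, and of $\coker(1 \to X)$.

A tensor functor $P \to \Mod(A)$ is an $A$-algebra $A'$ whose multiplication $A' \otimes_A A' \to A'$ is bijective. Such an algebra is formally unramified. By \cite[Tag 04EB]{SP} it has a \emph{universal first order thickening} $A'' \to A'$. This is a surjection of $A$-algebras with square-zero kernel such that, for every $A$-algebra $B$ with a square-zero ideal $I$, each homomorphism $A' \to B/I$ lifts uniquely to $A'' \to B$. By this property $A''$ is functorial in $A'$ and commutes with base change. So it defines an object of $\Qc(\SPEC(\wP))$.

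At the point $\QQ[s] \to \QQ[s]/(s)$, this object has the value $\QQ[s]/(s^2)$. The objects of $\wP$ only give direct sums of copies of $\QQ[s]$ and $\QQ[s]/(s)$. Hence $\wP \to \Qc(\SPEC(\wP))$ is not essentially surjective.
\end{proof}


\subsection{On the hypotheses}

\begin{ex}\label{fredholm}
There is a locally finitely presentable abelian $2$-ring of finite rank, with compact projective unit, which is not of the form $\Qc(\cX)$.

Start with the free $\QQ[s]$-linear tensor category on two objects $X,Y$ and a morphism $t_0 : 1 \to X \otimes Y$. Its objects are words in $X$ and $Y$. Let $P$ be the subcategory in which morphisms between words of different lengths are required to be divisible by $s$, and put $t = st_0$. Let $C \subseteq \wP$ consist of the presheaves whose values on nonempty words are $s$-power torsion. It is closed under subquotients and direct sums. It is generated by the compact objects $1$ and $Z/s^n$, where $Z$ is a nonempty word, and so it is closed under $\otimes$.

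As $1$ is compact and projective, finite rank may be checked on these generators. A tensor with $1$ as one of its two factors has rank $\leq 1$. A tensor $1 \to Z/s^n \otimes Z'/s^m$ is represented by $sf$, with $f$ in the free category, and its $k$-th power $s^{k-1} \cdot sf^k$ vanishes for $k > n$. So $C$ has finite rank.

The morphisms $\omega_k : 1 \to (X^{\otimes k} \otimes Y^{\otimes k})/s^{2k}$ induced by $\Lambda^k t = s^k \Lambda^k t_0$ are nonzero for all $k \geq 1$. Let $F : C \to \Mod(A)$ be a cocontinuous tensor functor, and let $t_n$ be the image of $t$ in $F(X/s^n) \otimes F(Y/s^n)$. Write $t_3$ as a sum of $r$ pure tensors. For $n \geq 3$ we then have $t_n = a + s^3 b$, where $a$ is a sum of $r$ pure tensors. So for $k \geq r$ the element $\Lambda^k t_n$ is divisible by $s^{3(k-r)}$, and $F(\omega_k) = 0$ for all large $k$. If $C$ were $\Qc(\cX)$, the $\omega_k$ would therefore define a morphism from $1$ to the direct sum of their targets. This contradicts the compactness of $1$.
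\end{ex}

\begin{rem}
Characteristic zero is needed, as in Deligne's theorem. Over a field of odd characteristic, the operator $\sum_\sigma \operatorname{sgn}(\sigma)\sigma$ vanishes on high tensor powers of every finite-dimensional super vector space. But these spaces admit no linear tensor functor to the modules over a nonzero commutative ring, since the symmetry on the square of an invertible module is the identity.
\end{rem}


\begin{thebibliography}{Sch2}

\bibitem[BC]{BC} M. Brandenburg, A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra 399, 2014, pp. 675--692
\bibitem[Bra]{Bra} M. Brandenburg, \emph{Tensor categorical foundations of algebraic geometry}, PhD thesis, arXiv:1410.1716, 2014
\bibitem[Del]{Del} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, pp. 111--195
\bibitem[HR]{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13, 2019, pp. 1633--1675
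\bibitem[IK]{IK} G. B. Im, G. M. Kelly, \emph{A universal property of the convolution monoidal structure}, J. Pure Appl. Algebra 43, 1986, pp. 75--88
\bibitem[Laz]{Laz} D. Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France 97, 1969, pp. 81--128
\bibitem[Lur1]{Lur} J. Lurie, \emph{Tannaka duality for geometric stacks}, Preprint, arXiv:math/0412266, 2004
\bibitem[Lur2]{Ult} J. Lurie, \emph{Ultracategories}, Preprint, 2018
\bibitem[Mak]{Mak} M. Makkai, \emph{Stone duality for first order logic}, Adv. Math. 65, 1987, pp. 97--170
\bibitem[Mil]{Mil} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971
\bibitem[OS]{OS} P. O'Sullivan, \emph{Super Tannakian hulls}, Preprint, arXiv:2012.15703, 2020
\bibitem[Pro1]{Pro1} C. Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra 107, 1987, pp. 63--74
\bibitem[Pro2]{Pro2} C. Procesi, \emph{Lie groups. An approach through invariants and representations}, Universitext, Springer, 2007
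\bibitem[Sch1]{Sch1} D. Sch\"appi, \emph{Which abelian tensor categories are geometric?}, arXiv:1312.6358, 2013
\bibitem[Sch2]{Sch2} D. Sch\"appi, \emph{Constructing colimits by gluing vector bundles}, arXiv:1505.04596, 2015
\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}
\bibitem[SS]{SS} S. V. Sam, A. Snowden, \emph{Introduction to twisted commutative algebras}, Preprint, arXiv:1209.5122, 2012
\bibitem[Ste]{Ste} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, Preprint, arXiv:2311.04515, 2023

\end{thebibliography}
\end{document}
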